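\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}{Assumption}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\EP}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\prova}{\noindent{\it Proof. }}
\newcommand{\io}{\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\pps}{\boldsymbol{\psi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\ee}{{\rm e}}
\newcommand{\im}{{\rm Im}\,}
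\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf Response solutions in strongly dissipative forced systems:\\
zeroes of infinite order and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\e\ddot x+\dot x+\e g(x)=\e f(\oo t)$, for small $\e$,
without assuming analyticity or any non-degeneracy of finite order.
Let $\tau$ be the Diophantine exponent of $\oo$ and let $g$ be smooth.
If $f\in C^{s}$ with $s>3\tau/2$, every change of sign of $g-\langle f\rangle$
produces a quasi-periodic solution with frequency vector $\oo$.
The exponent $3\tau/2$ is optimal for every non-resonant $\oo$ with at least
two components. In particular, for $C^{\io}$ data a change of sign always
suffices if and only if $\oo$ is Diophantine.
\end{abstract}

\section{Introduction}
\label{sec:1}

A particle on the line, subject to a force $-g$, to a quasi-periodic forcing $f$
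and to friction with large coefficient $1/\e>0$, obeys the equation
\begin{equation}
\e \ddot x + \dot x + \e g(x) = \e f(\oo t) .
\label{eq:main}
\end{equation}
Here $f$ is a real function on $\TTT^{d}=(\RRR/2\pi\ZZZ)^{d}$, with average
$\langle f\rangle=f_{\vzero}$, and the components of $\oo\in\RRR^{d}$ are
rationally independent. A \textit{response solution} is a solution
$x(t)=U(\oo t)$ with $U$ continuous on $\TTT^{d}$.
To measure the small divisors we put $|\nn|=|\nu_{1}|+\ldots+|\nu_{d}|$ and
\[
\al(K)=\min\{|\oo\cdot\nn| : \nn\in\ZZZ^{d},\ 0<|\nn|\le K\}, \qquad
\tau=\tau(\oo)=\limsup_{K\to\io}\frac{\log(1/\al(K))}{\log K}.
\]
One has $\tau\ge d-1$, with equality for almost every $\oo$. The vector $\oo$ is
\textit{Diophantine} if $\tau<\io$, and it is a \textit{Bryuno vector} if
$\sum_{n}2^{-n}\log(1/\al(2^{n}))<\io$.

Gentile \cite{G} proved that, for analytic $f,g$ and a Bryuno vector $\oo$, each
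zero of odd order of $g-f_{\vzero}$ gives rise to response solutions for all small
$\e$, whereas zeroes of even order do not. Simple zeroes had been treated in
\cite{GBD}. Corsi, Feola and Gentile \cite{CFG} weakened the condition on $\oo$ to
$\log(1/\al(K))=o(K)$, and Gentile and Vaia \cite{GV2} allowed any
$\oo\in\RRR^{2}$, with $\e$ in a set which may have holes. For simple zeroes no
condition on $\oo$ is needed \cite{GV1,WL}, and Wang and de la Llave \cite{WL}
also deal with data of finite regularity. All these results require a zero of
finite order, and those which allow multiple zeroes require analyticity.
The closest result free from such requirements concerns maps. Delshams and
Ortega \cite{DO} reduce the search for invariant curves of a $C^{3}$ forced
cylinder map, with fibre maps close to the identity, to a scalar bifurcation
equation, when there is a single rotation number and it is of constant type.

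The purpose of \cite{G} was to weaken the non-degeneracy condition as much as
possible. Here we replace it with a mere change of sign, and we determine how
regular the forcing has to be.

\begin{hyp}\label{hyp:1}
One of the following holds.
\begin{itemize}
\item[{\rm (H)}] $\tau<\io$, and $f,g$ are in the H\"older classes $C^{s}$,
$C^{r}$ respectively, with $s>3\tau/2$ and $r>\max\{3,3\tau/2\}$.
\item[{\rm (G)}] $f,g$ are Gevrey of order $\gamma>1$, and
$\log(1/\al(K))=o(K^{1/\gamma})$.
\item[{\rm (A)}] $f,g$ are analytic, and $\oo$ is a Bryuno vector.
\end{itemize}
\end{hyp}

\begin{hyp}\label{hyp:2}
The function $g-f_{\vzero}$ takes both signs in every neighbourhood of
$c_{0}\in\RRR$.
\end{hyp}

The zero $c_{0}$ may be flat or non-isolated, and $g$ need not be monotone near it.
We prove that these assumptions yield response solutions tending to $c_{0}$.
Case (A) is the existence statement of \cite{G}, which our proof recovers.
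We then prove that $3\tau/2$ cannot be lowered, for any $\oo$ with $d\ge2$.
In particular the theorem of \cite{G} does not extend to changes of sign of
$C^{\io}$ data for any Bryuno vector which is not Diophantine.

The exponent has a simple explanation. A mode $\nn$ of $f$ has size
$|\nn|^{-s}$, and its frequency may be as small as $|\nn|^{-\tau}$.
If the averaged force is close to a cubic, the two balance at distance
$\rho=|\nn|^{-s/3}$ from the zero, where the relaxation rate is of order
$\rho^{2}$. The mode can be averaged out if $\rho^{2}\ll|\nn|^{-\tau}$, that is if
$s>3\tau/2$. A quadratic force would lead to $s>2\tau$, but a quadratic which
changes sign has a simple zero, and there no further averaging is needed.

The results are stated in Section \ref{sec:2}. Existence is proved in Sections
\ref{sec:3} and \ref{sec:4}. The counterexamples are built in Section \ref{sec:5}
for maps and in Section \ref{sec:6} for equation (\ref{eq:main}).
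Section \ref{sec:7} lists what remains open.

\section{Setting the problem}
\label{sec:2}

Write $D=\oo\cdot\partial_{\pps}$ and $\LL=\e^{-1}D+D^{2}$. We have to solve
\begin{equation}
\LL U+g(U)=f .
\label{eq:hull}
\end{equation}
The operator $\KK=(1+\e D)^{-1}$ is given by
$\KK u(\pps)=\int_{0}^{\io}\ee^{-t}u(\pps-\e t\oo)\,{\rm d}t$, so it does not
increase the supremum norm, on $\TTT^{d}$ or on a complex strip. A response
solution satisfies $\dot x(t)=\e\KK(f-g(U))(\oo t)$, because the two sides differ
by a multiple of $\ee^{-t/\e}$ and $x$ is bounded. Thus $DU$ and $D^{2}U$ are
continuous and (\ref{eq:hull}) holds on the whole torus.

\begin{theorem}\label{thm:1}
Let Assumption \ref{hyp:1} hold, and let $g-f_{\vzero}$ have opposite signs at two
points $a<b$. Then for all small $\e$ equation (\ref{eq:main}) has a response
solution $U_{\e}(\oo t)$ with values in $(a,b)$. The function $U_{\e}$ is $C^{\io}$
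if $f$ and $g$ are, and it is analytic in case {\rm (A)}.
Consequently, under Assumptions \ref{hyp:1} and \ref{hyp:2} there are response
solutions, defined for all small $\e$, which tend uniformly to $c_{0}$ as $\e\to0$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let Assumption \ref{hyp:1} hold, with $f$ non-constant. Response solutions
tending uniformly to $c_{0}$ as $\e\to0$ exist if and only if every neighbourhood
of $c_{0}$ contains either two points where $g-f_{\vzero}$ has opposite signs or
an open interval on which it vanishes.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $d\ge2$ and let $\oo\in\RRR^{d}$ be any vector with rationally independent
components. There are a function $g\in C^{\io}(\RRR)$ with $xg(x)>0$ for $x\neq0$,
a zero-average function $f$ which belongs to $C^{s}(\TTT^{d})$ for all
$s<3\tau(\oo)/2$, and a sequence $\e_{k}\downarrow0$, such that (\ref{eq:main})
has no response solution for $\e=\e_{k}$. If $\oo$ is not Diophantine, $f$ is
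therefore $C^{\io}$.
\end{theorem}

In \cite{G} the range equation is solved first, for all values of a parameter $c$
near $c_{0}$, and then $c$ is fixed by the bifurcation equation. We shall treat
the two together. At each scale we keep only an interval of values of $c$ on which
the approximate bifurcation function is small and changes sign. Either this goes on
forever, and the limit is a solution, or the interval becomes so short that it
contains a sufficiently non-degenerate zero.

\section{The small denominator equation}
\label{sec:3}

In this section and the next we assume the hypotheses of Theorem \ref{thm:1} and,
without loss of generality, $f_{\vzero}=0$. We use analytic approximation as in
Moser \cite{M}, and a slowly convergent iteration of the kind introduced by
R\"ussmann (see \cite{P}). The approximate solutions are analogues of the
translated curves of R\"ussmann and Herman used in \cite{DO}. The condition in (G)
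is the one under which Bounemoura \cite{B} linearises Gevrey flows on tori.

If $u$ is a zero-average trigonometric polynomial of degree at most $K$, then
\begin{equation}
\sup|D^{-1}u|\le \frac{2}{\al(2K)}\sup|u|
\label{eq:russ}
\end{equation}
on each torus $\im\pps={\rm const}$. This is R\"ussmann's estimate \cite{R}. The
numbers $\oo\cdot\nn$, $|\nn|\le K$, are $\al(2K)$-separated, so the sum of
$|\oo\cdot\nn|^{-2}$ over $0<|\nn|\le K$ is at most $4\al(2K)^{-2}$; one then uses
the Cauchy--Schwarz inequality and Parseval's identity.

All holomorphic functions below are real for real arguments. The strip $\s$ is
the set where $|\im\pps|:=\max_{i}|\im\psi_{i}|<\s$. We put $\rho_{k}=2^{-k}$.

\begin{lemma}\label{lem:approx}
There are a complex neighbourhood $\Omega$ of $[a,b]$ and, for $k\ge k_{1}$,
numbers $K_{k}\ge1$, decreasing numbers $\s_{k}>0$, bounded holomorphic functions
$g_{k}$ on $\Omega$, and zero-average functions $f_{k}$, bounded and holomorphic on
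the strip $\s_{k}$ together with $D^{-1}f_{k}$, such that $f_{k}\to f$ and
$g_{k}\to g$ uniformly at real points and
\[
\vartheta_{k}:=\rho_{k}+\frac{\rho_{k}^{2}}{\al(2K_{k})}
+\frac{1}{K_{k}(\s_{k}-\s_{k+1})}\to0 , \qquad \sum_{k}8^{k}d_{k}<\io .
\]
Here $h_{k}=\sum_{j=k_{1}}^{k}\rho_{j}\s_{k}/\s_{j}$ and
\[
d_{k}=\sup_{|\im\pps|<\s_{k+1}}|f_{k+1}-f_{k}|
+\sup_{x\in\Omega,\ |\im x|<3h_{k+1}}|g_{k+1}-g_{k}| .
\]
\end{lemma}

\prova In cases (H) and (G) we may suppose that $g$ has compact support, and we
obtain $f_{k},g_{k}$ by smooth cut-offs in Fourier space. Recall that a function
with frequencies at most $R$ is bounded on the strip $\s$ by $\ee^{R\s}$ times its
supremum at real points.

In case (H) choose $\tau<\tau_{1}<\tau_{2}<2\min\{s,r\}/3$, $\tau_{2}\neq2$, and set
$K_{k}=4^{k/\tau_{1}}$, $\s_{k}=4^{-k/\tau_{2}}$. Then $\vartheta_{k}\to0$, and
$h_{k}$ is comparable with $\max\{\rho_{k},\s_{k}\}$. Cutting off $f$ at frequency
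$1/\s_{k}$ and $g$ at frequency $1/h_{k}$ gives $d_{k}=O(\s_{k}^{s}+h_{k}^{r})$,
which suffices.

In case (G) let $m_{k}\le k$ increase to infinity so slowly that
$K_{k}=m_{k}k^{\gamma}$ satisfies $\al(2K_{k})\ge\rho_{k}$ for large $k$. Set
$\s_{k}=\sum_{j\ge k}m_{j}^{-1/2}j^{-\gamma}$. Then $\vartheta_{k}\to0$,
$k^{-\gamma-1}\le\s_{k}=o(k^{1-\gamma})$ and $h_{k}=O(\s_{k})$. Cutting off at
frequency $Mk^{\gamma}$, with $M$ large, gives $d_{k}\le16^{-k}\ee^{o(k)}$.

In case (A) take $f_{k}=f$, $g_{k}=g$ and $K_{k}=2^{n-1}$, where $n\le k$ is the
largest integer with $\al(2^{n})\ge\rho_{k}$. A large value of $n$ occurs at most
$1+\log_{2}(1/\al(2^{n+1}))$ times, so $\sum1/K_{k}<\io$. Choose $m_{k}\to\io$ with
$\sum m_{k}/K_{k}<\io$, and set $\s_{k}=\s+\sum_{j\ge k}m_{j}/K_{j}$ with $\s>0$
small and $k_{1}$ large.\EP

Since $h_{k}\ge\rho_{k}$, Cauchy's estimates give a constant $B$ such that
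$|g_{k}'''|\le B-1$ on the complex $\rho_{k}$-neighbourhood of $[a,b]$ for all
large $k$. Until the end of Section \ref{sec:4}, $C$ and $C_{1}$ denote constants
depending only on $B$ and $d$. For a large $k_{0}$ define
\[
e_{k_{0}}=\rho_{k_{0}},\qquad e_{k+1}=C_{1}\vartheta_{k}e_{k}+8^{k+1}d_{k},
\qquad \bar e=\sum_{k\ge k_{0}}e_{k},
\]
with $C_{1}$ determined in the proof of Lemma \ref{lem:step}. Then $\bar e\to0$ as
$k_{0}\to\io$. We first fix $k_{0}$ large, and then take $\e$ small.

Put $\|u\|=\sup|u|+\sup|\e Du|$. We construct nested compact intervals
$J_{k}\subset[a,b]$ and holomorphic functions $X_{k}(\pps,c)$, $N_{k}(c)$,
$P_{k}(\pps,c)$ on
$\DD_{k}=\{|\im\pps|<\s_{k},\ {\rm dist}(c,J_{k})<\rho_{k}\}$ such that
\begin{itemize}
\item[(i)] $\LL X_{k}+g_{k}(X_{k})-f_{k}=N_{k}+P_{k}$, with
$|P_{k}|\le e_{k}\rho_{k}^{3}$;
\item[(ii)] $\|\partial_{c}X_{k}-1\|\le\e$ and $|N_{k}'''|\le B$;
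\item[(iii)] $|N_{k}|\le\rho_{k}^{3}$ on $J_{k}$, and $N_{k}$ equals $\rho_{k}^{3}$
at one end of $J_{k}$ and $-\rho_{k}^{3}$ at the other.
\end{itemize}
We start from $X_{k_{0}}=c+\e\KK D^{-1}f_{k_{0}}$ and $N_{k_{0}}=g_{k_{0}}$, so that
$P_{k_{0}}=O(\e)$. An interval $J_{k_{0}}$ exists because $g(a)g(b)<0$.

\begin{lemma}\label{lem:step}
If the construction has reached step $k$ and $|J_{k}|\ge\rho_{k}/B$, then it can be
continued to step $k+1$. On the domain
$\DD'=\{|\im\pps|<\s_{k+1},\ {\rm dist}(c,J_{k})<3\rho_{k}/4\}$ one has
\begin{equation}
\|X_{k+1}-X_{k}\|\le C\e e_{k}\rho_{k},\qquad |N_{k+1}-N_{k}|\le Ce_{k}\rho_{k}^{3}.
\label{eq:incr}
\end{equation}
\end{lemma}

\prova We omit the index $k$. Quadratic interpolation on subintervals of length
$\rho/B$, together with (ii) and (iii), gives $|N'|\le C\rho^{2}$ and
$|N''|\le C\rho$ on $J$. By Taylor's formula $|N'|\le C\rho^{2}$ on $\DD$.

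Let $\varphi=\partial_{c}X$ and
\[
\MM W=\varphi\,(W+\e DW)+2\e(D\varphi)W=\varphi^{-1}(1+\e D)(\varphi^{2}W).
\]
The equations $\MM W=\Delta(c)-P$, $\langle W\rangle=0$ are solved by
\[
\Delta=\frac{\langle\varphi^{-2}\KK(\varphi P)\rangle}
{\langle\varphi^{-2}\KK\varphi\rangle},\qquad
W=\varphi^{-2}\KK\big(\varphi(\Delta-P)\big),
\]
and $|\Delta|+\|W\|\le Ce\rho^{3}$ on $\DD$. Let $\wt W$ be the convolution of $W$
with a Jackson kernel, that is a non-negative trigonometric polynomial of degree at
most $K_{k}$, with average $1$ and first moment at most $C/K_{k}$. Put
$v=\e D^{-1}\wt W$. By Cauchy's estimates and (\ref{eq:russ}), on $\DD'$ we have
\[
\|\wt W\|\le Ce\rho^{3},\qquad \|\wt W-W\|\le C\vartheta e\rho^{3},\qquad
|v|\le C\e\vartheta e\rho\le\rho/8 .
\]
Define $X_{k+1}(\pps,c)=X(\pps,c+v(\pps,c))$ and $N_{k+1}=N+\Delta$. Then
(\ref{eq:incr}) holds. At the ends of $J_{k}$ the function $N_{k+1}$ has opposite
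signs and modulus at least $\rho^{3}/2$, so there is $J_{k+1}\subset J_{k}$
satisfying (iii). Applying Cauchy's estimates to (\ref{eq:incr}) and summing over
the steps gives (ii), since $C\bar e\le1$.

By the chain rule, $\LL X_{k+1}+g_{k}(X_{k+1})-f_{k}$ equals
\begin{equation}
N+P+\varphi\,(\wt W+\e D\wt W)+2\e(D\varphi)\wt W
+\e^{2}(\partial_{c}\varphi)\wt W^{2},
\label{eq:chain}
\end{equation}
where $N$, $P$, $\varphi$, $D\varphi$, $\partial_{c}\varphi$ are evaluated at
$(\pps,c+v)$. The last term is at most $Ce^{2}\rho^{5}$. In the other terms,
replacing $c+v$ with $c$ costs at most $C\rho^{2}|v|$, and replacing $\wt W$ with
$W$ costs at most $C\vartheta e\rho^{3}$. What remains is $N+P+\MM W=N_{k+1}$.
Thus (\ref{eq:chain}) differs from $N_{k+1}$ by at most
$C_{1}\vartheta_{k}e_{k}\rho_{k+1}^{3}$.

Finally we replace $f_{k},g_{k}$ with $f_{k+1},g_{k+1}$. The functions
$X_{k_{0}}-c$ (for $j=k_{0}$) and $X_{j}-X_{j-1}$ (for $j>k_{0}$) are bounded by
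$\rho_{j}$ on $\DD_{j}$. For real $c$ their imaginary parts vanish at real $\pps$,
so they are at most $\rho_{j}|\im\pps|/\s_{j}$, by the maximum principle for bounded
harmonic functions on a strip. Hence on $\DD_{k+1}$ we have $X_{k+1}\in\Omega$ and
$|\im X_{k+1}|<h_{k+1}+2\rho_{k+1}\le3h_{k+1}$. The replacement therefore costs at
most $d_{k}$, and (i) follows.\EP

\begin{lemma}\label{lem:infinite}
If $|J_{k}|\ge\rho_{k}/B$ for all $k$, then (\ref{eq:hull}) has a solution with
values within $O(\e)$ of $[a,b]$ and with the regularity stated in
Theorem \ref{thm:1}.
\end{lemma}

\prova Take $c_{*}\in\bigcap J_{k}$. By (\ref{eq:incr}), $X_{k}(\cdot,c_{*})$
converges in the norm $\|\cdot\|$ on $\TTT^{d}$ to a function $U=c_{*}+O(\e)$.
By (i) and (iii), $\LL X_{k}(\cdot,c_{*})\to f-g(U)$ uniformly, so $U$ solves
(\ref{eq:hull}). In case (A) the convergence holds on a fixed strip. In case (G)
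the increments (\ref{eq:incr}) are smaller than any power of $\s_{k+1}$, so
$U\in C^{\io}$ by Cauchy's estimates. The same is true in case (H) for $C^{\io}$
data, because then $d_{k}$, and hence $e_{k}$, decays faster than any geometric
sequence.\EP

\section{The implicit function equation}
\label{sec:4}

Suppose now that the construction stops, so that $\ell:=|J_{k}|<\rho_{k}/B$ for some
$k$. We again omit the index $k$.

\begin{lemma}\label{lem:zero}
The function $N$ has a zero $c_{*}\in J$, at distance at least $\ell/11$ from the
ends of $J$, such that $\lambda=N'(c_{*})$ satisfies $|\lambda|\ge\rho^{3}/\ell$.
Moreover $|N''|\le9\rho^{3}/\ell^{2}$ on $J$.
\end{lemma}

\prova An affine change of variable turns $\rho^{-3}N$ into a function $n$ on
$[0,1]$ with $n(0)=1$, $n(1)=-1$, $|n|\le1$ and $|n'''|\le1$. Its quadratic
interpolant at $0,1/2,1$ is $Q(t)=1-2t+mt(1-t)$, with $|m|\le4$, and
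\[
|n-Q|\le1/100,\qquad |n'-Q'|\le1/2,\qquad |n''-Q''|\le1 .
\]
Since $(Q')^{2}=(m-2Q)^{2}+4(1-Q^{2})$, we have $|n'|\ge1$ at any zero of $n$.
Also $|n''|\le9$, hence $|n'|\le11$.\EP

\begin{lemma}\label{lem:finite}
The conclusion of Lemma \ref{lem:infinite} also holds if the construction stops.
\end{lemma}

\prova For real $\pps$ and $c\in J$ write $\LL X+g(X)-f=N+\wt P$, where $f$ and $g$
are now the original functions. Summing the tails in Lemma \ref{lem:approx} gives
$|\wt P|\le2\bar e\rho^{3}$ and $|\partial_{c}\wt P|\le C\bar e\rho^{2}$. We look for
$U(\pps)=X(\pps,c_{*}+v(\pps))$ and put $W=Dv/\e$. As in (\ref{eq:chain}), the
equation reads $(\LL+\lambda)v=-H(v)$, with
\[
H(v)=\big(N(c_{*}+v)-\lambda v\big)+\wt P+(\varphi-1)(W+\e DW)+2\e(D\varphi)W
+\e^{2}(\partial_{c}\varphi)W^{2}
\]
and all coefficients evaluated at $(\pps,c_{*}+v)$.

We work in the space of functions with $v,Dv,D^{2}v$ continuous, with norm
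$\|v\|_{*}=|\lambda|\sup|v|+\|W\|$. By (\ref{eq:incr}), $\lambda$ is bounded
independently of $k$ and $\e$. So for small $\e$ we have
$\LL+\lambda=(D+m_{1})(D+m_{2})$ with $m_{1},m_{2}$ real and $m_{1}m_{2}=\lambda$.
On continuous functions $(D+m_{i})^{-1}$ has norm $1/|m_{i}|$. Therefore
$v=(\LL+\lambda)^{-1}u$ satisfies $|\lambda|\sup|v|\le\sup|u|$ and
$W=\KK(u-\lambda v)$, whence $\|v\|_{*}\le7\sup|u|$.

By Lemma \ref{lem:zero}, $\sup|v|\le\ell\rho^{-3}\|v\|_{*}\le\rho^{-2}\|v\|_{*}$.
On the ball $\|v\|_{*}\le\rho^{3}/200$ we thus have $|v|\le\ell/200$ and
$c_{*}+v\in J$. On this ball the first term of $H$ has Lipschitz constant at most
$9/200$ and the second at most $C\bar e$. The other terms have Lipschitz constant at
most $C\e$, by (ii) and Cauchy's estimates. The total is less than $1/14$, and
$|H(0)|\le2\bar e\rho^{3}$. Hence $-(\LL+\lambda)^{-1}H$ is a contraction of the
ball, and its fixed point $v$ gives the solution.

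The translate $v(\cdot+\pps_{0})$ is the fixed point of the same problem with
translated coefficients. For smooth (analytic) data this problem is smooth
(analytic) in $(\pps_{0},v)$. By the implicit function theorem so is the map
$\pps_{0}\mapsto v(\pps_{0})$.\EP

Applying Lemmas \ref{lem:infinite} and \ref{lem:finite} to a slightly smaller
interval proves the first part of Theorem \ref{thm:1}. The last part follows by
letting the interval shrink to $c_{0}$ sufficiently slowly as $\e\to0$.

\medskip

\noindent{\it Proof of Theorem \ref{thm:2}. } The function $D^{-1}f$ is continuous.
In case (H) this follows from (\ref{eq:russ}) and a dyadic decomposition, and in the
other cases its Fourier series converges absolutely. So if $g$ vanishes near a point
$c$, then $c+\e\KK D^{-1}f$ solves (\ref{eq:hull}) for small $\e$. Together with
Theorem \ref{thm:1}, this proves sufficiency. Conversely, suppose that on some
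neighbourhood of $c_{0}$ the function $g$ does not take both signs and vanishes on
no interval. If a solution $U$ takes its values there, then $\langle g(U)\rangle=0$
forces $g(U)=0$. Thus $U$ is constant, and so is $f$.\EP

\section{Destruction of invariant graphs and multiscale analysis}
\label{sec:5}

Theorem \ref{thm:3} will be reduced to a statement about forced interval maps with
negative Schwarzian derivative. The use of cross-ratios to count the invariant
graphs of such maps, and to find the signs of their Lyapunov exponents, goes back to
J\"ager \cite{J1}. Multiscale constructions in which invariant graphs collide are
found in \cite{Y,J2}, and dissipative equations without almost periodic solutions in
\cite{FF}. We need a construction which works for every rotation and uses only a
perturbation small in $C^{s}$. The notation from here on is independent of that of
Sections \ref{sec:3} and \ref{sec:4}.

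Let $\Theta=(\RRR/\ZZZ)^{d-1}$, let $\|\cdot\|$ be the distance from $0$ in the
maximum norm, and let $\theta\mapsto\theta+\beta$ be a minimal rotation. Given
$S:\Theta\times\RRR\to\RRR$, an \textit{orbit} is a sequence
$z_{j+1}=S(\theta_{j},z_{j})$, $j\in\ZZZ$, where $\theta_{j}=\theta_{0}+j\beta$.
The second iterate $\widehat S(\theta,z)=S(\theta+\beta,S(\theta,z))$ acts over the
rotation by $2\beta$.

Fix $0<\ell\le1/8$ and $b,c,\varsigma\in(0,1]$, and put $Z=[-\ell,\ell]$. Consider a
family of continuous maps $S_{p}$, of class $C^{3}$ in $z$, indexed by the functions
$p\in C^{\io}(\Theta)$ with $|p|\le\varsigma$. We call it \textit{admissible} if the
following hold.
\begin{itemize}
\item[(S1)] $-2\le\partial_{z}S_{p}\le-1/2$, $|\partial_{z}^{2}S_{p}|\le1$ and
$|S_{p}+z|\le\ell/2$. All bounded orbits lie in $Z/2$.
\item[(S2)] $a(\theta;x,y)=\log|(S_{p}(\theta,x)-S_{p}(\theta,y))/(x-y)|$ satisfies
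$\partial_{x}\partial_{y}a\le-c$ for $x,y\in Z$.
\item[(S3)] $S_{p}(\theta+\theta',z)=S_{p(\cdot+\theta')}(\theta,z)$ and, for
$z\in Z$,
\[
|S_{p+h}(\theta,z)-S_{p}(\theta,z)-b\,h(\theta)|\le
\frac{b}{10}\sup_{j\ge0}\ee^{-100j}|h(\theta-j\beta)| .
\]
\item[(S4)] The map $S_{0}$, which does not depend on $\theta$, satisfies
$-1\le\widehat S_{0}'''\le-c$ on $Z$.
\end{itemize}

\begin{prop}\label{prop:maps}
Let $1\le s<3\tau'/2$. Suppose that for infinitely many $\nu\in\ZZZ^{d-1}$ one has
$\nu\cdot\beta=1/2+\eta$ mod $1$ with $0<\eta\le|\nu|^{-\tau'}$. Given
$\ell,b,c,\varsigma$, there are arbitrarily small $\rho>0$ with the following
property. If the family is admissible, and $S_{0}$ has a fixed point $R$ and a point
$U$ of period two with $\rho\le U-R\le2\rho$, then there is $p\in C^{\io}(\Theta)$
with $\|p\|_{C^{s}}\le\varsigma$ such that $\widehat S_{p}$ has no continuous
invariant graph.
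\end{prop}

In the rest of this section $S,\wt S$ are members of an admissible family.
Constants $C$ are independent of $\rho$ and of the step of the construction.

A \textit{triple} for $S$ consists of continuous functions $L<R<U$ on $\Theta$ such
that $S$ preserves the graph of $R$ and exchanges the graphs of $L$ and $U$. Its
\textit{gap} is $\min_{\Theta}\min\{U-R,R-L\}$. We put $q=c(U-R)(R-L)\le1$, and we
call $\sum_{j\in I}q(\theta_{j})$ the \textit{weight} of a set $I$ of times. The plan
is to drive the gap to zero while keeping the average of $q$ away from zero.

For $x_{1}<x_{2}<x_{3}<x_{4}$ in $Z$ let
\[
\Lambda=\log\frac{(x_{3}-x_{2})(x_{4}-x_{1})}{(x_{2}-x_{1})(x_{4}-x_{3})}.
\]
This quantity is unchanged by reflection. When the four points are mapped by
$S(\theta,\cdot)$, it increases by
\begin{equation}
-\int_{x_{1}}^{x_{3}}\!\!\int_{x_{2}}^{x_{4}}\partial_{x}\partial_{y}a\,
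{\rm d}y\,{\rm d}x\ \ge\ c\,(x_{3}-x_{1})(x_{4}-x_{2}).
\label{eq:cross}
\end{equation}
Let $S$ have a triple with gap at least $\xi=\ee^{-k}$, where $k$ is large in terms
of $c$ and $\ell$. Let $\Phi(\theta,z)$ be the value of $\Lambda$ for the points
$L(\theta),R(\theta),U(\theta),z$, taken in increasing order. It equals $-\io$ on $R$
and $+\io$ on $L$ and $U$, and it is monotone in $z$ on the four complementary
intervals. By (\ref{eq:cross}),
\begin{equation}
\Phi(\theta+\beta,S(\theta,z))\ge\Phi(\theta,z)+q(\theta),\qquad z\in Z .
\label{eq:lyap}
\end{equation}
The following facts, for $|z|\le1/2$, are read off the definition. If $\Phi\le-5k$
then $z$ is within $\xi^{4}$ of $R$, and if $\Phi\ge5k$ it is within $\xi^{4}$ of $L$
or $U$. If $|z-R|\ge\xi^{2}$ then $\Phi\ge-3k$. If $|\Phi|\le6k$ then $z$ is at
distance at least $\xi^{9}$ from the three graphs. Hence the truncation $\bar\Phi$ of
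$\Phi$ at the levels $\pm6k$ has Lipschitz constant at most $2\xi^{-9}$ in $z$.

\begin{lemma}\label{lem:persist}
{\rm (a)} No iterate of $\widehat S$ has four distinct continuous invariant graphs.
In particular $S$ has at most one triple.

\noindent{\rm (b)} If $S$ has a triple with gap at least $\xi$, and
$|\wt S-S|\le\xi^{20}$ on $\Theta\times Z$, then $\wt S$ has a triple within
$\xi^{4}$ of that of $S$.

\noindent{\rm (c)} Let $\delta>0$. If $S_{p}$ has a triple with gap greater than
$\delta$, and $S_{p+h}$ has no triple with gap at least $\delta$, then for some
$t\in(0,1)$ the map $S_{p+th}$ has a triple with gap exactly $\delta$.
\end{lemma}

\prova (a) Distinct continuous invariant graphs are disjoint, by minimality. For four
of them $\Lambda$ would be bounded, while by (\ref{eq:cross}) it would grow linearly
along orbits.

(b) In each fibre the set $|\Phi|\ge5k$ consists of three intervals around $L,R,U$.
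We have $q\ge c\xi^{2}>2\xi^{11}$. So by (\ref{eq:lyap}) the map $\wt S$ sends each
outer interval into the opposite one, and the image of the middle interval covers the
next middle interval. Thus, over any $\theta_{0}$, each of the three intervals
contains a point whose $\wt S$-orbit stays in the corresponding intervals for all
$j\in\ZZZ$. If one of them contained two such points, we would have four orbits along
which $\Lambda$ increases by at least $c\xi^{2}/4$ at each step. But $\Lambda$ is
bounded below if the two points are in an outer interval, and bounded above if they
are in the middle one. So the points are unique, and by compactness they depend
continuously on $\theta_{0}$.

(c) By (a), and (b) with $\xi$ arbitrarily small, the set of $t$ for which the gap is
greater than $\delta$ is open, and the set for which it is at least $\delta$ is
closed.\EP

We call an interval of times $I=[i_{0},i_{1})$ \textit{$\xi$-quiet} if
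$\sum_{j\in I}\sup_{Z}|\wt S(\theta_{j},\cdot)-S(\theta_{j},\cdot)|\le\xi^{20}$.

\begin{lemma}\label{lem:quiet}
Let $S$ have a triple with gap at least $\xi=\ee^{-k}$, and let $I$ be a $\xi$-quiet
interval of weight $W$. Let $x_{j},y_{j},z_{j}$ be bounded orbits of $\wt S$.

\noindent{\rm (a)} If $W>13k$, then $L-\xi\le z\le U+\xi$ at time $i_{1}$.

\noindent{\rm (b)} If at time $i_{0}$ the points $x,y$ are on the same side of $R$,
at distance at least $\xi^{2}$ from it, then
$|x_{i_{1}}-y_{i_{1}}|\le\ee^{20k-W/2}|x_{i_{0}}-y_{i_{0}}|$.

\noindent{\rm (c)} If $\wt S$ has a triple with gap at least $\xi$, the weight of $I$
for that triple is at least $(1-\xi)(W-39k)$.
\end{lemma}

\prova Call $j\in I$ exceptional for $z$ if $|\Phi(\theta_{j},z_{j})|\le5k$. By
(\ref{eq:lyap}), up to errors whose sum is less than $1$, the sequence
$\bar\Phi(\theta_{j},z_{j})$ is non-decreasing and gains at least $q(\theta_{j})$ at
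each exceptional time. So the exceptional times have weight at most $13k$.

(a) If $\Phi\ge5k$ at some time in $[i_{0},i_{1}]$, then $\Phi\ge5k-1$ at time
$i_{1}$, and the claim follows. Otherwise $z$ is near $R$ at a non-exceptional time.
It cannot leave $[L,U]$ afterwards, since at the first exit it would be within
$\xi^{20}$ of $L$ or $U$, giving $\Phi>5k$.

(b) Both orbits satisfy $\Phi\ge-3k-1$ throughout. Hence they stay at distance at
least $\xi^{9}$ from $R$, and at each time they are on the same side of it. Let $y$ be
the one closer to $R$, and let $V$ be the outer graph on the other side. For the
points $x,y,R,V$ one has $-9k\le\Lambda+\log|x-y|\le k$. Apply (\ref{eq:cross}) to
$\wt S$. Replacing the images of $R,V$ under $\wt S$ with their images under $S$
produces errors of sum less than $1$. At a time which is not exceptional for $x$, this
point is within $\xi^{4}$ of the outer graph on its own side, so the increment in
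(\ref{eq:cross}) is at least $q/2$. Thus $\Lambda$ gains at least $(W-13k)/2-1$.

(c) Consider a time which is exceptional for none of the three orbits in the triple
of $\wt S$. No two of them can be within $\xi^{4}$ of the same graph. So they are
within $\xi^{4}$ of $L,R,U$ respectively, and $\wt q\ge(1-\xi)q$.\EP

When $S=S_{p}$ and $\wt S=S_{p+h}$ with $|h|\le1$, we call $j$ a \textit{kick} if
$h(\theta_{j})\neq0$. By (S3), an interval which contains no kick, and begins at least
$k$ steps after the last one, is $\ee^{-k}$-quiet.

Let $n(K)$ be the least $n\ge1$ with $\|n\beta\|\le\ee^{-\sqrt K}$. Given
$\lambda\in(0,1]$, we say that $p$ is of \textit{type} $(K,\vartheta)$ if $S_{p}$ has
a triple with gap $\ee^{-K}$, and
\begin{equation}
\lambda\ge\ee^{-K^{1/4}},\qquad \lambda\,n(K)\ge K^{5},\qquad
\sum_{j=0}^{m-1}q(\theta_{j})\ge\lambda\big[(1-\vartheta)m-\vartheta\,n(K)\big]
\label{eq:type}
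\end{equation}
for all $m$ and $\theta_{0}$. The exponent $3/2$ enters only in the first step of the
construction. Fix $\s\in(0,1/2)$ with $3(1/2-\s)\tau'>s$. For a large $\nu$ as in
Proposition \ref{prop:maps} put
\[
\rho=\eta^{1/2-\s},\qquad K_{0}=\eta^{-\s/3},\qquad\hbox{so that }
\rho^{3}|\nu|^{s}\to0\hbox{ as }|\nu|\to\io .
\]
Let $S_{0}$ be as in the proposition. The constants $L=S_{0}(U)$, $R$, $U$ form a
triple, and $\rho/2\le R-L\le4\rho$. From now on $\lambda$ is the value of $q$ for
this triple, which is comparable with $\rho^{2}$.

\begin{lemma}\label{lem:seed}
If $\nu$ is large, there is $p_{0}$ of type $(K_{0},1/20)$ with
$\|p_{0}\|_{C^{s}}\le C\rho^{3}|\nu|^{s}$.
\end{lemma}

\prova Write $K=K_{0}$ and $w=10^{-3}$, and note that $\lambda/\eta$ is comparable
with $K^{6}$. Take a smooth $\chi:\RRR/\ZZZ\to[-1,1]$ with $\chi(t+1/2)=-\chi(t)$,
which on $[-1/4,1/4]$ is non-negative, equals $1$ for $|t|\le w/2$ and vanishes for
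$|t|\ge w$. Let $h(\theta)=-80b^{-1}\rho^{3}\chi(\nu\cdot\theta)$.

We show that $S_{h}$ has no triple with gap at least $\ee^{-K}$. Choose $\theta_{0}$
with $\nu\cdot\theta_{0}=-w/2$ and put $t_{j}=-w/2+j\eta$. Then
$\chi(\nu\cdot\theta_{j})=(-1)^{j}\chi(t_{j})$. By (S1) and (S3), every bounded orbit
of $S_{h}$ satisfies
\[
z_{j+2}\ge\widehat S_{0}(z_{j})+80\rho^{3}\big(\chi(t_{j})-C\eta\big)
\]
for even $j\ge0$ with $t_{j}\le1/4$. By (S4),
\begin{equation}
\widehat S_{0}(z)-z=-\kappa(z)(z-L)(z-R)(z-U),\qquad c/6\le\kappa(z)\le1/6,
\qquad z\in Z.
\label{eq:cubic}
\end{equation}
So, as long as $t_{j}\le w/2$ and $z_{j}\le U$, we have
$z_{j+2}-z_{j}\ge\rho^{3}+(c/6)\max\{L-z_{j},0\}^{3}$. Hence the even iterates exceed
$M=(R+U)/2$ within $C\rho^{-2}\ll w/\eta$ steps. They remain above $M$ while
$t_{j}\le1/4$, because $\widehat S_{0}$ is increasing and
$\widehat S_{0}(M)-M\ge c\rho^{3}/48$. The times with $2w\le t_{j}\le1/4$ form an
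$\ee^{-K}$-quiet interval of weight comparable with $K^{6}$. By Lemma
\ref{lem:quiet}(b), any two bounded orbits come closer than $\ee^{-K}$, as claimed.

Lemma \ref{lem:persist}(c) gives $p_{0}=th$ with gap $\ee^{-K}$. We check
(\ref{eq:type}). The first inequality is clear. For $n=n(K)$ we have
$\|n(1/2+\eta)\|\le|\nu|\ee^{-\sqrt K}<\eta$, so $n\ge1/(4\eta)$, which gives the
second. Along any orbit the kicks lie in blocks of length at most $2w/\eta+1$, which
recur with period $1/(2\eta)$. From an interval of $m$ times remove these blocks,
each prolonged by $\lceil K\rceil$ steps. At most $2\eta m+3$ quiet intervals remain.
Since $\lambda(2w/\eta+K+2)+39K\le3w\lambda/\eta$, Lemma \ref{lem:quiet}(c) shows that
the new weight is at least
\[
(1-\ee^{-K})\lambda\big[m-(2\eta m+3)\,3w/\eta\big]\ge
\lambda\big[(1-7w)m-36wn\big].
\]
This gives the third inequality.\EP

\begin{lemma}\label{lem:induct}
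Let $p$ be of type $(K,\vartheta)$, with $K$ large, $\vartheta\le1/10$ and
$\|p\|_{C^{1}}\le\varsigma/2$. Then there is $p'$ of type $(K',\vartheta+C/K)$, with
$K'\ge4K$ and $\|p'-p\|_{C^{j}}\le C_{j}\ee^{-K/2}$ for all $j$.
\end{lemma}

\prova Put $\delta=\ee^{-K}$, $n=n(K)$, $\zeta=\|n\beta\|$ and
$K'=4\log^{2}(1/\zeta)\ge4K$, so that $\ee^{-\sqrt{K'}}=\zeta^{2}$.

\textit{Return times.} Write $n\beta=P+v$ with $P\in\ZZZ^{d-1}$ and
$\max_{i}|v_{i}|=\zeta$. Since $n$ is minimal, $P/n$ has order $n$ in $\Theta$.
Hence for $1\le j\le1/(4\zeta)$
\begin{equation}
\|j\beta\|\ge\frac{3}{4n}\quad\hbox{if } n\nmid j,\qquad\quad
\|j\beta\|=\frac{j\zeta}{n}\quad\hbox{if } n\mid j .
\label{eq:returns}
\end{equation}
It follows that $n(K')>\max\{n,1/(4\zeta)\}$. As $1/\zeta=\ee^{\sqrt{K'}/2}$, the
first two inequalities of (\ref{eq:type}) hold for $K'$. By Dirichlet's principle
$n\le\ee^{d\sqrt K}$, so $r=\ee^{-(d+1)\sqrt K}$ satisfies $rn\le\ee^{-\sqrt K}$.
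We distinguish Case 1, in which $\lambda n\ge KK'$, and Case 2, in which
$\lambda n<KK'$. In Case 2 we have $K'>K^{4}$ and $\zeta<\ee^{-K^{2}/2}$.

\textit{The perturbation.} Suppose that $(U-R)(\theta_{*}+\beta)=\delta$. (If the gap
is attained by $R-L$, reverse the signs below.) Let $h=-10b^{-1}\delta\chi$, where
$0\le\chi\le1$ is a rescaled bump function, equal to $1$ within $r/4$ of $\theta_{*}$
and to $0$ beyond distance $r/2$. Then
$\|h\|_{C^{j}}=O(\delta r^{-j})\le C_{j}\ee^{-K/2}$. Two kicks differ by an integer
$j$ with $\|j\beta\|\le r$, so they are at least $n$ steps apart.

\textit{Closing the gap.} Take $\theta_{0}=\theta_{*}$ and consider a time $T=in$,
with $0\le i\le\delta^{21}/\zeta$. Then $\|\theta_{T}-\theta_{*}\|\le\delta^{21}$ and
$\chi(\theta_{T})=1$. By Lemma \ref{lem:persist}(a,b), applied to a translate of $p$,
we have $(U-R)(\theta_{T+1})\le2\delta$. The intervals $[T-n+\lceil K\rceil,T)$ and
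$[T+\lceil K\rceil,T+n)$ are $\delta$-quiet. By (\ref{eq:type}) each has weight at
least $\lambda n/2$.

Let $z$ be a bounded orbit of $S_{p+h}$. Lemma \ref{lem:quiet}(a) gives
$z_{T}\ge L-\delta$, and then (S1) and (S3) give
\[
z_{T+1}\le U+2\delta-9\delta\le R-5\delta .
\]
For $1\le j<n$ the two maps differ by at most $\delta\ee^{-100j}$ at time $T+j$, and
$S_{p}$ at worst halves the distance from $R$. So at time $T+j$ all bounded orbits are
on the same side of $R$, at distance at least $2^{-j}\delta$. For $j=\lceil K\rceil$
this is at least $\delta^{2}$. By Lemma \ref{lem:quiet}(b), from time $T$ to time
$T+n$ the distance between two bounded orbits is multiplied by at most
$2^{K+1}\ee^{20K-\lambda n/4}\le\ee^{-\lambda n/5}$.

In Case 1 a single such factor is smaller than $\ee^{-K'}$. In Case 2 there are at
least $\delta^{21}/\zeta\ge\zeta^{-1/2}>5K'$ consecutive factors. In both cases
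$S_{p+h}$ has no triple with gap at least $\ee^{-K'}$. Lemma \ref{lem:persist}(c)
gives $p'=p+th$ with gap $\ee^{-K'}$.

\textit{The new weights.} Along any orbit the kicks can be grouped into blocks of
length at most $b_{1}$, at least $b_{2}$ steps apart. In Case 1 take $b_{1}=1$ and
$b_{2}=n$. In Case 2, (\ref{eq:returns}) shows that two kicks which are at most
$1/(4\zeta)$ apart are at most $rn/\zeta$ apart, and we take
$b_{1}=1+\ee^{-\sqrt K}/\zeta$ and $b_{2}=1/(4\zeta)$. In both cases
\[
b_{2}\le n(K'),\qquad b_{1}+K'\le C\lambda b_{2}/K .
\]
From an interval of $m$ times remove the blocks, each prolonged by $\lceil K'\rceil$
steps. At most $m/b_{2}+3$ intervals remain, and they are $\ee^{-K'}$-quiet. By Lemma
\ref{lem:quiet}(c) and $q\le1$, the new weight is at least
\[
(1-\ee^{-K'})\,\lambda\big[(1-\vartheta)m-\vartheta n-C(m+3b_{2})/K\big].
\]
This is the last inequality of (\ref{eq:type}), with $K'$ and $\vartheta+C/K$.\EP

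\noindent{\it Proof of Proposition \ref{prop:maps}. } If $\nu$ is large, Lemmas
\ref{lem:seed} and \ref{lem:induct} give functions $p_{j}$ of type $(K_{j},1/10)$,
with $K_{j}\to\io$, which converge in $C^{\io}$ to a function $p$ with
$\|p\|_{C^{s}}\le\varsigma$. Let $L_{j},R_{j},U_{j}$ be their triples. By
(\ref{eq:type}) the average of $c(U_{j}-R_{j})(R_{j}-L_{j})$ is at least
$9\lambda/10$. Push Haar measure forward by $\theta\mapsto(\theta,L_{j},R_{j},U_{j})$,
take a weak limit, and choose a suitable ergodic component. We obtain an ergodic
measure for the action of $\widehat S_{p}$ on $\Theta\times\RRR^{3}$, supported in
$\Theta\times(Z/2)^{3}$, for which the three coordinates are almost surely distinct.
It projects to Haar measure.

Suppose that $X$ is a continuous invariant graph of $\widehat S_{p}$. By ergodicity,
two of the coordinates, say $y_{1}$ and $y_{2}$, are such that $X-y_{1}$ and $X-y_{2}$
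have almost surely constant non-zero signs. Let $\hat a$ be defined as in (S2) for
$\widehat S_{p}$; then $\partial_{x}\partial_{y}\hat a<0$ on $(Z/2)^{2}$. The functions
$\hat a(y_{1},X)$, $\hat a(X,y_{2})$ and $\hat a(y_{1},y_{2})$ are bounded, and each is
the coboundary of the logarithm of a distance, so their integrals vanish. The Lyapunov
exponent of $X$ is therefore the integral of
\[
\hat a(X,X)-\hat a(y_{1},X)-\hat a(X,y_{2})+\hat a(y_{1},y_{2})
=\int_{y_{1}}^{X}\!\!\int_{y_{2}}^{X}\partial_{x}\partial_{y}\hat a ,
\]
and it is not zero.

By unique ergodicity, some positive or negative iterate of $\widehat S_{p}$ maps a tube
around $X$ strictly into itself and contracts its fibres. By (S1) and (S3), the maps
$S_{p_{j}}$ converge uniformly to $S_{p}$ on $\Theta\times Z$, together with their
$z$-derivatives. So for large $j$ the same iterate of $\widehat S_{p_{j}}$ contracts the
same tube onto a continuous invariant graph $X_{j}$, and $X_{j}\to X$. By Lemma
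\ref{lem:persist}(a), $X_{j}$ is one of $L_{j},R_{j},U_{j}$. Each of these comes within
$2\ee^{-K_{j}}$ of another one. That other graph enters the tube, so one of its orbits
converges to $X_{j}$. This contradicts the positivity of the gap.\EP

\section{Zeroes of infinite order without response solutions}
\label{sec:6}

We now prove Theorem \ref{thm:3}. There is a sequence of primitive vectors $\nn$ along
which $\log(1/|\oo\cdot\nn|)/\log|\nn|\to\tau$. After passing to a subsequence and
permuting the angles, we may suppose that $\nu_{1}$ is always odd. After changing the
sign of $\psi_{1}$ if necessary, and rescaling $t,\e,f,g$ by positive constants, we may
suppose that $\oo=(\pi,2\pi\beta)$. Then $\beta$ satisfies the arithmetic hypothesis of
Proposition \ref{prop:maps} for every $\tau'<\tau$.

Let $u(t,\theta)$ be a function on $[0,1]\times\Theta$ which vanishes near $t=0$ and
$t=1$. We regard it as a function on $\TTT^{d}$ by setting
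$\pps=(\pi t,2\pi(\theta+\beta t))$ and requiring that it change sign under
$\psi_{1}\mapsto\psi_{1}+\pi$. Then $D=\partial_{t}$ and
$u(t+j,\theta)=(-1)^{j}u(t,\theta+j\beta)$. We shall be led to the equation
\begin{equation}
\dot z=-\mu\,G\big(\KK z+u(t,\theta)\big),\qquad
\KK z(t)=\int_{0}^{\io}\ee^{-t'}z(t-\e t')\,{\rm d}t' ,
\label{eq:memory}
\end{equation}
with $G$ odd. The usual centre manifold argument reduces it to a map.

\begin{lemma}\label{lem:reduce}
Let $\e\le1/200$ and $\|G\|_{C^{4}(\RRR)}\le M$, and let $\mu>0$ be small in terms of
$M$. For each $\theta$ and $\zeta$, equation (\ref{eq:memory}) has a unique solution on
$(-\io,1]$ with at most linear growth and $z(0)=\zeta$. The map
$S(\theta,\zeta)=-z(1)$ satisfies
\begin{equation}
S(\theta,\zeta)=-\zeta+\mu\,\bar G(\zeta;u(\cdot,\theta))+O(\mu^{2}),\qquad
\bar G(\zeta;u):=\int_{0}^{1}G(\zeta+u(t))\,{\rm d}t,
\label{eq:expansion}
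\end{equation}
in the $C^{3}$ norm with respect to $\zeta$. If $u$ is replaced with $\wt u$, then $\KK z$
changes on $[0,1]$ by $O(\mu)\sup_{t\le1}\ee^{-100|t|}|\wt u-u|(t,\theta)$. The
constants depend only on $M$. For every bounded solution on $\RRR$, the sequence
$(-1)^{j}z(j)$ is an orbit of $S$.
\end{lemma}

\prova For $1\le m\le100$ the operator $\KK$ has norm at most $2$ with respect to
$\sup_{t\le1}\ee^{-m|t|}|z(t)|$. So $z\mapsto\zeta-\mu\int_{0}^{t}G(\KK z+u)$ is a
contraction in these norms, with constant $O(\mu)$. This gives existence, uniqueness and
the dependence on $u$. If $|\partial_{\zeta}^{j}(z-\zeta)|\le\ee^{j|t|}$ for $1\le j\le4$,
the image of $z$ satisfies the same bounds with an extra factor $O(\mu)$. Hence all the
Picard iterates do, and the limit is $C^{3}$ in $\zeta$ with these bounds. Thus
$\KK z-\zeta=O(\mu)$ in $C^{3}$ for $t\in[0,1]$, which yields (\ref{eq:expansion}). The
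last statement follows from uniqueness, since $G$ is odd.\EP

In particular, with $u=u(\cdot,\theta)$ and $u'=u(\cdot,\theta+\beta)$,
\begin{equation}
\widehat S(\theta,z)=z-\mu\Gamma(z)+O(\mu^{2}),\qquad
\Gamma(z)=\bar G(z;u)-\bar G(-z;u').
\label{eq:second}
\end{equation}

We want to apply Proposition \ref{prop:maps} at infinitely many values $\e_{k}$ with a
single pair $f,g$. We shall arrange that the perturbation designed for $\e_{k}$ has no
effect at the other values. The functions will be
\begin{equation}
g(x)=\sum_{k\ge1}\mu_{k}G_{k}(x/\e_{k}),\qquad
f=\partial_{t}\calA\Big(u_{0}(t)+\sum_{k\ge1}p_{k}(\theta)\chi_{k}(t)\Big),\qquad
\calA=\prod_{j\ge1}(1+\e_{j}\partial_{t}).
\label{eq:fg}
\end{equation}
We write $\calA_{k}$ for the product $\calA$ with the $k$-th factor omitted.

\medskip

\noindent\textit{The basic profiles.} Let $H_{0}$ be smooth, odd and non-decreasing,
vanishing exactly on $[-1/8,1/8]$, constant on $[1/4,3/4]$ and on $[2,\io)$, and equal
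to $1+(x-1)^{3}$ on $[7/8,9/8]$. Let $H_{1}$ be smooth and odd, supported in
$7/8\le|x|\le9/8$, and equal to $x-1$ on $[15/16,17/16]$. Put $\ell_{0}=1/20$. By
comparison with the case $u=u'=1$, there are $\gamma_{*}>0$ and $0<\iota\le1/25$ with the
following property. If $G=H_{0}+\gamma H_{1}$ with $|\gamma|\le\gamma_{*}$, and $u,u'$ are
within $\iota$ of the constant $1$ in $L^{1}[0,1]$, then $G>0$ on $(1/8,\io)$ and
\begin{equation}
\begin{gathered}
{\rm sign}(z)\,\Gamma(z)\ge\ell_{0}^{3}\ \hbox{ for }|z|\ge\ell_{0},\qquad
\bar G'''(z;u)\ge1\ \hbox{ for }|z|\le\ell_{0},\\
\pm\bar G'(0;u)>0\ \hbox{ for }\gamma=\pm\gamma_{*}.
\end{gathered}
\label{eq:profile}
\end{equation}
Choose $u_{0}\in C^{\io}$, supported in $(0,1)$, with $0\le u_{0}\le1$ and
$\int_{0}^{1}|u_{0}-1|\le\iota/4$, which is affine on an interval where it rises from
$1/2$ to $3/5$. Put $\delta_{k}=10^{-k-1}$, and let $I_{k}$ be the part of that interval
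where $u_{0}-1/2\in[2\delta_{k},3\delta_{k}]$. Take $\chi_{k}\in C^{\io}$ supported in
$I_{k}$, with integral $1$. Fix exponents $1\le s_{k}\le k$, smaller than $3\tau/2$ and
increasing to it.

We require $\e_{1}\le1/200$ and $\e_{j}\le\e_{j-1}/50$. We also take $\e_{j}$ so small
that
\[
\e_{j}\Big\|\partial_{t}\prod_{i\in F}(1+\e_{i}\partial_{t})\,w\Big\|_{C^{j+2}}
\le2^{-j}\iota/4\qquad\hbox{for }F\subset\{1,\ldots,j-1\},\
w\in\{u_{0},\chi_{1},\ldots,\chi_{j}\}.
\]
Then all subproducts of $\calA$, applied to $u_{0}$ or $\chi_{k}$, converge in $C^{\io}$.
They do not enlarge supports, they preserve integrals, and they move $u_{0}$ by at most
$\iota/4$. On $\bigcup I_{j}$ they only add a constant to $u_{0}$. Applied to $\chi_{k}$,
they give functions whose $C^{k+2}$ norms are bounded independently of
$\e_{k},\e_{k+1},\ldots$ So, once $\e_{1},\ldots,\e_{k-1}$ are known, we can fix
$\varsigma_{k}\in(0,1]$ such that
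\begin{equation}
\varsigma_{k}|\calA_{i}\chi_{k}|\le\iota\delta_{k}/4\ \hbox{ for all }i,\qquad
\|\partial_{t}\calA(p\chi_{k})\|_{C^{s_{k}}(\TTT^{d})}\le2^{-k}\ \hbox{ if }
\|p\|_{C^{s_{k}}}\le\varsigma_{k}.
\label{eq:budget}
\end{equation}
By a \textit{modification} of a function of $t$ we mean a continuous function which
differs from it only on $\bigcup I_{j}$, and by at most $\iota\delta_{j}/4$ on $I_{j}$.

\medskip

\noindent\textit{The $k$-th stage.} Suppose that $\e_{j},\mu_{j},G_{j}$ have been chosen
for $j<k$. Let $u_{k}=\prod_{j<k}(1+\e_{j}\partial_{t})u_{0}$, and define the constant
$y_{k}$ by $u_{k}-y_{k}=u_{0}-1/2$ on $\bigcup I_{j}$. Let $B_{k}$ be smooth and odd,
with $B_{k}'=1$ on $y_{k}+[\delta_{k},4\delta_{k}]$, and vanishing on the positive axis
outside $y_{k}+[4\delta_{k}/5,5\delta_{k}]$. Put $\ell=\delta_{k}/10$ and
$Z=[-\ell,\ell]$.

For $G=H_{0}+\gamma H_{1}$, the number $\bar G'(0;u_{k})$ is affine in $\gamma$. By
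(\ref{eq:profile}) it vanishes at some $\gamma^{0}\in(-\gamma_{*},\gamma_{*})$. For this
value and $u=u'=u_{k}$, the function $\Gamma$ is odd and
${\rm sign}(z)\Gamma(z)\ge|z|^{3}/3$ on $[-\ell_{0},\ell_{0}]$. Modifications of $u_{k}$
do not change $\Gamma$ on this interval, because $G$ is constant on $[1/4,3/4]$. Hence we
can choose $\gamma^{-}<\gamma^{0}<\gamma^{+}$ close to each other, and then $\kappa>0$
small, so that the functions
\[
G=H_{0}+\gamma H_{1}+\kappa B_{k},\qquad \gamma\in[\gamma^{-},\gamma^{+}],
\]
are positive on $(1/8,\io)$ and have the following properties, uniformly over all
modifications $u,u'$ of $u_{k}$.
\begin{itemize}
\item[(a)] ${\rm sign}(z)\Gamma(z)$ has a positive lower bound on $|z|\ge\ell/4$, and
$\bar G'''(z;u)$ has a positive lower bound on $Z$.
\item[(b)] $\pm\bar G'(0;u_{k})>0$ for $\gamma=\gamma^{\pm}$.
\item[(c)] For $|y|\le3\ell$, the derivative $G'(y+u(t))$ equals $\kappa$ if
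$t\in I_{k}$, and vanishes if $t\in I_{j}$ with $j\neq k$.
\end{itemize}

Choose $\e_{k}$ small, and then $\mu=\mu_{k}$ small. For $|p|\le\varsigma_{k}$ let
$S_{p}$ be the map of Lemma \ref{lem:reduce} with $\e=\e_{k}$ and
$u=\prod_{j<k}(1+\e_{j}\partial_{t})(u_{0}+p\chi_{k})$. We may suppose $\varsigma_{k}$ so
small that this is a modification of $u_{k}$. The family is admissible, with
$b=\mu\kappa$ and $c$ a small multiple of $\mu$, for the following reasons.

The bounds in (S1) follow from (\ref{eq:expansion}). By (a) and (\ref{eq:second}),
$\widehat S_{p}$ moves every point by $O(\mu)$, and moves the points with $|z|\ge\ell/4$
towards $0$ by a definite amount; so bounded orbits lie in $Z/2$. By (\ref{eq:expansion}),
\[
\partial_{x}\partial_{y}a=-\mu\int_{0}^{1}t(1-t)\,\bar G'''(tx+(1-t)y;u)\,{\rm d}t
+O(\mu^{2}),
\]
which gives (S2), and (S4) follows in the same way from (\ref{eq:second}). For (S3) write
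$S_{p}(\theta,\zeta)=-\zeta+\mu\int_{0}^{1}G(\KK z+u)\,{\rm d}t$, and replace $p$ with
$p+h$. By (c), the change of $u$ in the integral contributes exactly
$\mu\kappa h(\theta)$. By Lemma \ref{lem:reduce}, the change of $\KK z$ contributes
$O(\mu^{2})\sup_{j\ge0}\ee^{-100j}|h(\theta-j\beta)|$. Covariance under translations is
clear.

The fixed point $R=O(\mu)$ of $S_{0}$ depends continuously on $\gamma$. By (b) it is
repelling for $\gamma^{-}$ and attracting for $\gamma^{+}$. Take a small $\rho$ from
Proposition \ref{prop:maps}, with $s=s_{k}$ and the constants $\ell,b,c,\varsigma_{k}$.
By continuity, for some $\gamma$ the point $R+3\rho/2$ is fixed by $\widehat S_{0}$. This
value of $\gamma$ defines $G_{k}$. By (\ref{eq:cubic}),
\begin{equation}
\widehat S_{0}(R+\rho)>R+\rho,\qquad \widehat S_{0}(R+2\rho)<R+2\rho .
\label{eq:cycle}
\end{equation}

\medskip

\noindent\textit{Effect of the later stages.} The family we actually need is obtained by
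replacing $G_{k}$ and $u$ with
\begin{equation}
G^{(k)}(y)=\sum_{j\ge k}\frac{\mu_{j}}{\mu_{k}}\,G_{j}\Big(\frac{\e_{k}y}{\e_{j}}\Big),
\qquad u=\calA_{k}(u_{0}+p\chi_{k}).
\label{eq:actual}
\end{equation}
At each stage $j>k$ we are free to take first $\e_{j}$ and then $\mu_{j}$ as small as we
wish. So the total change of $G$ in $C^{4}$, and of $u$ in $C^{0}$, can be kept below any
tolerance fixed at stage $k$. The added terms of $G^{(k)}$ are constant on $[1/4,3/4]$,
and $\calA_{k}\chi_{k}$ is supported in $I_{k}$ and has integral $1$. We choose the
tolerance so that (a) and (\ref{eq:cycle}) persist, (c) persists for $|y|\le2\ell$, and the
family (\ref{eq:actual}) is admissible with the same constants. We also take the $\mu_{j}$
so small that the series for $g$ converges in $C^{\io}$ and $|g|\le1$. Since every $G_{j}$
is odd, vanishes on $[0,1/8]$ and is positive beyond, $xg(x)>0$ for $x\neq0$.

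When all the stages are complete, we apply Proposition \ref{prop:maps} to each family
(\ref{eq:actual}); the point of period two is provided by (\ref{eq:cycle}). This defines
the smooth functions $p_{k}$. By (\ref{eq:budget}), the function $f$ in (\ref{eq:fg})
belongs to $C^{s}$ for all $s<3\tau/2$. It has zero average.

\medskip

\noindent\textit{End of the proof of Theorem \ref{thm:3}.} Let $\e=\e_{k}$ and
$u=\calA_{k}(u_{0}+\sum_{j}p_{j}\chi_{j})$, so that $f=D(1+\e D)u$ and $|u|\le2$. Suppose
that $U(\oo t)$ is a response solution. Write $U=\e(y+u)$ and $z=y+\e Dy$. By Section
\ref{sec:2}, $y$ and $z$ are continuous on $\TTT^{d}$, and
\[
Dz=-g(U),\qquad y=\KK z,\qquad |z-y|=\e|\KK g(U)|\le1 .
\]
At the maximum and minimum points of $z$ we have $g(U)=0$, that is $y=-u$. Hence $|z|\le3$,
$|y|\le3$ and $|U|\le5\e_{k}$ everywhere. The terms of $g$ with index $j<k$ vanish in this
range, so $z$ solves (\ref{eq:memory}) with $G=G^{(k)}$ and $\mu=\mu_{k}$.

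Each $u(\cdot,\theta)$ is a modification of $\calA_{k}u_{0}$. So (a) and (\ref{eq:second})
give $|z|\le\ell/2$ at integer times, and therefore $|y|\le\ell$ everywhere. By (c),
deleting from $u$ the terms with $p_{j}$, $j\neq k$, does not change $G^{(k)}(y+u)$. Thus
$\theta\mapsto z(0,2\pi\theta)$ is a continuous invariant graph of $\widehat S_{p_{k}}$,
for the family (\ref{eq:actual}). This contradicts the choice of $p_{k}$.\EP

\section{Conclusions and open problems}
\label{sec:7}

For a smooth force and $d\ge2$, Theorems \ref{thm:1} and \ref{thm:3} identify
$3\tau(\oo)/2$ as the regularity of the forcing above which a change of sign guarantees
response solutions. For almost every $\oo$ this number is $3(d-1)/2$. If $\tau\ge2$, and so
whenever $d\ge3$, it is also the threshold when $f$ and $g$ are taken in the same H\"older
class.

We have not settled the endpoint $s=3\tau/2$. Nor do we know the least regularity of $g$
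which suffices when $f$ is smooth, or whether the arithmetic condition in (G) is necessary.
The forcing in Theorem \ref{thm:3} is not analytic, and it would be interesting to know
whether a smooth force and a trigonometric polynomial can produce the same phenomenon.

Finally, Theorem \ref{thm:1} asserts neither uniqueness nor continuity in $\e$ away from
$\e=0$. Near a flat zero the averaged force may have many zeroes, which may appear and
disappear as $\e$ varies, so we expect that such properties require further assumptions
on $g$.

\begin{thebibliography}{99}
\small

\bibitem{B} A. Bounemoura,
\textit{Optimal linearization of vector fields on the torus in non-analytic Gevrey classes},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{39} (2022), 501--528.

\bibitem{CFG} L. Corsi, R. Feola, G. Gentile,
\textit{Convergent series for quasi-periodically forced strongly dissipative systems},
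Commun. Contemp. Math. \textbf{16} (2014); arXiv:1211.2125.

\bibitem{DO} A. Delshams, R. Ortega,
\textit{A method of reduction for invariant curves of quasiperiodically forced maps},
arXiv:2603.26912.

\bibitem{FF} A.M. Fink, P.O. Frederickson,
\textit{Ultimate boundedness does not imply almost periodicity},
J. Differential Equations \textbf{9} (1971), 280--284.

\bibitem{G} G. Gentile,
\textit{Quasi-periodic motions in strongly dissipative forced systems},
Ergodic Theory Dynam. Systems \textbf{30} (2010); arXiv:0901.3009.

\bibitem{GBD} G. Gentile, M.V. Bartuccelli, J.H.B. Deane,
\textit{Quasiperiodic attractors, Borel summability and the Bryuno condition for strongly
dissipative systems}, J. Math. Phys. \textbf{47} (2006), 072702.

\bibitem{GV1} G. Gentile, F. Vaia,
\textit{Response solutions for forced systems with large dissipation and arbitrary
frequency vectors}, arXiv:1606.06878.

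\bibitem{GV2} G. Gentile, F. Vaia,
\textit{Response solutions for strongly dissipative quasi-periodically forced systems with
arbitrary nonlinearities and frequencies}, arXiv:2003.03865.

\bibitem{J1} T. J\"ager,
\textit{Quasiperiodically forced interval maps with negative Schwarzian derivative},
Nonlinearity \textbf{16} (2003), 1239--1255.

\bibitem{J2} T. J\"ager,
\textit{The creation of strange non-chaotic attractors in non-smooth saddle-node
bifurcations}, Mem. Amer. Math. Soc. \textbf{201} (2009); arXiv:math/0602093.

\bibitem{M} J. Moser,
\textit{A rapidly convergent iteration method and non-linear differential equations II},
Ann. Scuola Norm. Sup. Pisa \textbf{20} (1966), 499--535.

\bibitem{P} J. P\"oschel, \textit{KAM \`a la R},
Regul. Chaotic Dyn. \textbf{16} (2011), 17--23.

\bibitem{R} H. R\"ussmann,
\textit{On optimal estimates for the solutions of linear partial differential equations of
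first order with constant coefficients on the torus},
Lecture Notes in Phys. \textbf{38}, Springer, 1975, 598--624.

\bibitem{WL} F. Wang, R. de la Llave,
\textit{Response solutions to quasi-periodically forced systems, even to possibly ill-posed
PDEs, with strong dissipation and any frequency vectors}, arXiv:1907.02835.

\bibitem{Y} L.-S. Young,
\textit{Lyapunov exponents for some quasi-periodic cocycles},
Ergodic Theory Dynam. Systems \textbf{17} (1997), 483--504.

\end{thebibliography}

\end{document}
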